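# Changing parabolic weights near the boundary of Teichmüller space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Changing the weights of a stable parabolic bundle defines a foliation of the unitary character variety of a punctured surface. For $SU(2)$ and one puncture, Daskalopoulos and Wentworth proved that this foliation converges under pinching, away from the accidentally reducible representations. We prove convergence at every representation, for $SU(n)$ and any number of punctures, along every tame degeneration. Tame degenerations include real-analytic arcs and Jenkins–Strebel rays. When the pinched curves have regular holonomy, we compute the limit at the accidentally reducible locus by an electrical network, and just beyond it by a nearest-point projection. Finally, we show that the weight-changing maps extend continuously to no point of the Thurston boundary.

## 1. Introduction

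Let $X$ be a compact Riemann surface of genus $g\ge2$ with one marked point. Let $\mathcal R_\alpha$ be the space of conjugacy classes of $SU(2)$ representations whose holonomy about that point has eigenvalues $e^{\pm2\pi i\alpha}$. For $0<\alpha<1/2$ these correspond to stable parabolic bundles. Keeping the bundle and changing its weight gives a map $\pi^X_\beta:\mathcal R_\alpha\to\mathcal R_\beta$, which Daskalopoulos and Wentworth [DW] construct by the Yang–Mills flow. The curves $\beta\mapsto\pi^X_\beta(\rho)$ foliate $\mathcal R=\bigcup_{0<\alpha<1/2}\mathcal R_\alpha$.

**Previous results.** Let $\Phi$ be a multicurve. A representation is *accidentally reducible* if it is reducible on some component of the complement of $\Phi$. Write $\mathcal R^\Phi$ for the set of these. The Main Theorem of [DW] says that, when $\Phi$ is pinched, the foliations converge in the Hausdorff sense on $\mathcal R\setminus\mathcal R^\Phi$ to a foliation determined by the nodal curve. The proof shows that $\pi^X_\beta(\rho)$ converges for $\rho\notin\mathcal R^\Phi$ and $|\beta-\alpha|<\varepsilon(\rho)$. The extension to the Thurston boundary is left there as "a difficult question".

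I know of no later improvement of this theorem. The closest later results are these.

- Kim and Wilkin [KW] proved analytic dependence on the weights on a fixed curve.
- Biswas and Hurtubise [BH] constructed nodal degenerations of the holomorphic and unitary moduli spaces.
- Grushevsky, Krichever and Norton [GKN] solved an abelian, linear analogue: limits of real-normalized differentials are governed by Kirchhoff's laws on the dual graph.

**New results.** Precise statements are in §2.

- **Theorem A** removes both the exceptional set $\mathcal R^\Phi$ and the smallness of $\beta-\alpha$. Along every tame degeneration, $\pi^X_\beta(\rho)$ converges for all $\rho$ and $\beta$, and every whole leaf converges in the Hausdorff metric. This holds in every rank and for any number of punctures.
- **Theorem B** identifies the limit at, and just beyond, the accidentally reducible locus, without assuming tameness. The limit can depend on the relative speeds of pinching (Proposition 7.1). So some condition on the path is necessary in Theorem A.
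- **Theorem C** answers the question about the Thurston boundary negatively, at every boundary point and even for convergence in measure.

Theorem B assumes that the holonomies along $\Phi$ have distinct eigenvalues, which [DW] does not assume. Theorem A has no such hypothesis, but it does not give a formula for the limit.

## 2. Setting and statements

### 2.1. Changing weights

Let $S^*$ be a closed oriented surface with $m\ge1$ points removed and with negative Euler characteristic. Fix $n\ge2$. Using invariant polynomials, embed
$$\mathcal X=\operatorname{Hom}(\pi_1S^*,SU(n))/SU(n)$$
as a compact semialgebraic subset of some $\mathbb R^N$. Put
$$\mathfrak t=\Big\{a\in\mathbb R^n:\sum a_j=0\Big\},\qquad \delta(a)=\min(a_1-a_2,\dots,a_{n-1}-a_n,\ 1+a_n-a_1),$$
and $\mathfrak A=\{a\in\mathfrak t:\delta(a)>0\}$. The closure $\overline{\mathfrak A}$ parametrizes the conjugacy classes of $SU(n)$.

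Near a puncture $q$ with coordinate $z$, a unitary local system has an *adapted frame*. This is an orthogonal frame $e_1,\dots,e_n$ with
$$|e_j|=|z|^{\omega_{q,j}},\qquad \nabla e_j=\omega_{q,j}\frac{dz}{z}\,e_j .$$
The real numbers $\omega_{q,j}$ are its *weights*. The frame extends the holomorphic bundle across $q$.

Suppose that the weights at each puncture are distinct and differ by less than $1$. Ordering the $e_j$ by decreasing weight gives a full flag at $q$. A flag-preserving holomorphic map between two bundles with the same weights is bounded. For a subbundle $F$, let $J_q(F)$ be the set of $j$ such that $F_q$ contains a vector $e_j+(\text{terms of larger weight})$. Define
$$\operatorname{pdeg}_\omega F=\deg F+\sum_q\sum_{j\in J_q(F)}\omega_{q,j}.\tag{1}$$
A flagged bundle of parabolic degree $0$ is *stable* (*semistable*) if all its nonzero proper subbundles have $\operatorname{pdeg}<0$ ($\le0$).

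We use the Mehta–Seshadri theorem [MS], in the form valid for real weights and all genera [Si, Bi]:

> Irreducible unitary local systems with weights $\omega$ correspond bijectively, up to isomorphism, to $\omega$-stable flagged bundles of parabolic degree $0$.

We also use that semistable parabolic bundles of degree $0$ form an abelian category of finite length. Its subobjects are the subbundles of parabolic degree $0$, and its simple objects are the stable bundles.

Fix a *chamber* $\mathcal C$, that is, a component of the complement in $\mathfrak A^m$ of the walls
$$\sum_p\sum_{j\in J_p}\alpha_{p,j}\in\mathbb Z,\qquad |J_p|=r\ \text{ for all }p,\quad 0<r<n.$$
Let $\mathcal R=\bigcup_{\alpha\in\mathcal C}\mathcal R_\alpha\subset\mathcal X$ be the set of representations with weights in $\mathcal C$. They are all irreducible, so $\mathcal R$ is an analytic manifold.

Stability is the same condition for all weights in $\mathcal C$. So for a marked Riemann surface $X$, $\rho\in\mathcal R$ and $\beta\in\mathcal C$, there is a unique
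$$\pi^X_\beta(\rho)\in\mathcal R_\beta$$
whose flagged bundle is isomorphic to the flagged bundle $E_\rho$ of $\rho$. The *leaf* through $\rho$ is $\{\pi^X_\beta(\rho):\beta\in\mathcal C\}$. For $(n,m)=(2,1)$ we have $\mathcal C=(0,1/2)$, and these are the maps and leaves of [DW].

### 2.2. Plumbing

Fix a nodal curve obtained by pinching a nonempty multicurve $\Phi$. Let $Y=\bigsqcup Y_v$ be its normalization. The *special points* of $Y$ are the marked points $p$ and the two branches $c^\pm$ of each node $c\in\Phi$. Let $Y^*$ be their complement.

Choose coordinate discs $\{|z_q|<3\}$ with disjoint closures about the special points. Deform $Y$ by smooth Beltrami differentials $\mu_s=\sum s_i\mu_i$ supported off these discs, where $|s|\le s_0$ and $|\mu_s|\le1/2$. At a node $c$, write $z=z_{c^+}$ and $w=z_{c^-}$, and glue by
$$zw=t_c=e^{2\pi i\tau_c}.$$
Put $L_c=-\log|t_c|$. We obtain marked surfaces $X_{s,\tau}$. For a suitable choice of the $\mu_i$, the parameters $(s,t)$ are the usual plumbing coordinates at the nodal curve.

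A *sector* is a set of the form
$$\Sigma=\{(s,\tau):|s|\le s_0,\ |\operatorname{Re}\tau_c|\le M,\ \operatorname{Im}\tau_c\ge1\}.$$
A *pinching* sequence or path is one that stays in a sector and has $s\to0$ and all $L_c\to\infty$.

A special unitary local system on $S^*$ is described by a local system on $Y^*$ together with adapted frames $e^\pm$ at $c^\pm$, of weights $\pm a_c$ with $a_c\in\overline{\mathfrak A}$. We call $a=(a_c)$ its *node weights*. On $X_{s,\tau}$ it is realized by the gluing
$$e_j^+=t_c^{a_{c,j}}\,e_j^-,\qquad\text{where } t_c^\lambda:=e^{2\pi i\tau_c\lambda}\tag{2}$$
(compare [BH]). Indeed, (2) identifies the flat frames $z^{-a_{c,j}}e_j^+$ and $w^{a_{c,j}}e^-_j$ when $\log z+\log w=2\pi i\tau_c$. So the representation does not depend on $(s,\tau)$.

### 2.3. Convergence everywhere

*Definable* means definable in $\mathbb R_{\mathrm{an},\exp}$, the real field with restricted analytic functions and the exponential. A pinching path $u\mapsto X_u$, with $u\to0^+$, is *tame* if $(s(u),\tau(u))$ is definable. Examples are:

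- real-analytic arcs $(s(u),t(u))$ through $(0,0)$ with all $t_c(u)\neq0$ for $u>0$;
- Jenkins–Strebel rays, taking $z$ and $w$ to be exponentials of the flat coordinates;
- paths with several scales, such as $s=0$, $t_1=u$, $t_2=e^{-1/u}$.

**Theorem A.** *For every sector $\Sigma$, the map $(s,\tau,\rho,\beta)\mapsto\pi^{X_{s,\tau}}_\beta(\rho)$ on $\Sigma\times\mathcal R\times\mathcal C$ is definable. Along every tame path the following hold.*

1. *The limit $\pi^0_\beta(\rho)=\lim_{u\to0}\pi^{X_u}_\beta(\rho)$ exists for every $\rho\in\mathcal R$ and every $\beta\in\mathcal C$.*
2. *For every $\rho\in\mathcal R$, the closure of the leaf through $\rho$ converges in the Hausdorff metric to a compact connected definable set of dimension $\dim\mathcal C$.*
3. *For every $k$ there is an open dense subset of $\mathcal R\times\mathcal C$, of full measure, on which $\pi^0$ is real analytic and the convergence is locally $C^k$.*

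For $(n,m)=(2,1)$, the endpoint maps $\beta=0$ and $\beta=1/2$ of [DW, §2.3], including the Hecke correspondence, are one-sided limits in $\beta$. They are therefore definable too, and (1) holds for them as well.

### 2.4. The limit

Call $\rho\in\mathcal R_\alpha$ *regular* if its node weights $a$ lie in $\mathfrak A^\Phi$. Its restriction to $Y^*$ then gives a flagged bundle $E$ on $Y$, whose restriction $E_v$ to each $Y_v$ has degree $0$.

For $b\in\mathfrak t^\Phi$, assign the weights $\beta_p$ at $p$ and $\pm b_c$ at $c^\pm$, keeping the index sets $J_q(F)$ fixed. Put
$$P(\rho,\beta)=\{b\in\mathfrak t^\Phi:\ \operatorname{pdeg}_{\beta,b}F\le0\ \text{ for all subbundles }F\text{ of all }E_v\}.$$
This is a convex polyhedron, because there are finitely many index sets and the degrees of subbundles are bounded above.

For $b\in P(\rho,\beta)\cap\mathfrak A^\Phi$ we define a representation $\Pi(\rho,\beta,b)$ as follows. On each component, take the Jordan–Hölder factors $W$ of $E_v$ for the weights $(\beta,b)$, and let $V=\bigoplus W$. At a special point $q$, each index $j$ belongs to exactly one factor, which we call $W(q,j)$. The graded line of the flag of $E_q$ with index $j$ is identified with a graded line of that factor. Give each $W$ its flat unitary structure. Choose the adapted frames $f_{q,j}$ of $V$ so that $f_{q,j}$ is a *positive* multiple of $e_{q,j}$ in this graded line. Then $\Pi(\rho,\beta,b)$ is obtained by gluing $V$ with these frames as in (2).

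The factors on one component have disjoint index sets, so they are pairwise non-isomorphic. Each is therefore canonically a quotient of the smallest subobject in which it occurs. Hence $\Pi$ does not depend on the choice of Jordan–Hölder filtration.

Let $\Gamma$ be the graph whose vertices are the factors $W$, with an edge $(c,j)$ from $W(c^+,j)$ to $W(c^-,j)$ for each $c$ and $j$. When $(\beta,b)=(\alpha,a)$ we write $\Gamma_\rho$. Its vertices are the irreducible summands of $\rho$ on the components of $Y^*$.

**Theorem B.** *Let $\rho\in\mathcal R_\alpha$ be regular, with node weights $a$. Let $X_k=X_{s_k,\tau_k}$ be a pinching sequence, and let $\beta_k\to\beta$ in $\mathcal C$.*

*(i) If $a\in P(\rho,\beta)$, then $\pi^{X_k}_{\beta_k}(\rho_k)\to\Pi(\rho,\beta,a)$ for every sequence $\rho_k\to\rho$.*

*For (ii) and (iii), assume that $\operatorname{Re}\tau_{c,k}\to0$ and that $L_{c,k}/L_k\to\ell_c\in(0,\infty)$ for some $L_k\to\infty$.*

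*(ii) Suppose $s_k=0$ and $P(\rho,\beta)\ne\emptyset$. Let $b$ minimize $\sum_c\ell_c|b_c-a_c|^2$ on $P(\rho,\beta)$, and suppose*
$$\sum_{c,j}\ell_c|b_{c,j}-a_{c,j}|<\min_c\ell_c\,\delta(a_c).\tag{3}$$
*Then $\pi^{X_k}_{\beta_k}(\rho)\to\Pi(\rho,\beta,b)$.*

*(iii) Give the edge $(c,j)$ of $\Gamma_\rho$ resistance $\ell_c$. At each vertex $W$ inject the current $\sum_{W(p,j)=W}(\alpha_{p,j}-\beta_{p,j})$, and let $I=(I_{c,j})$ be the resulting electrical current. If $\beta$ is close enough to $\alpha$, then $\pi^{X_k}_{\beta_k}(\rho)\to\Pi(\rho,\beta,a+I)$.*

Condition (3) implies $b\in\mathfrak A^\Phi$. If $\operatorname{Re}\tau_{c,k}$ converges, its limit can be made $0$ by rotating $z_{c^+}$.

If $\rho$ is not accidentally reducible and $\beta$ is near $\alpha$, then (i) applies. This is the range treated in [DW]. Part (i) also covers strictly semistable bundles. Part (iii) gives the limiting leaf through every regular accidentally reducible point, with convergence uniform in $\beta$ near $\alpha$.

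### 2.5. The Thurston boundary

Let $\mu_\alpha$ be the symplectic probability measure on $\mathcal R_\alpha$.

**Theorem C.** *Let $(n,m)=(2,1)$ and $g\ge2$, and let $\alpha\ne\beta$ lie in $(0,1/2)$. There is $\kappa>0$ such that, for every point $\xi$ of the Thurston boundary and every measurable map $F:\mathcal R_\alpha\to\mathcal R_\beta$,*
$$\limsup_{X\to\xi}\int_{\mathcal R_\alpha}|\pi^X_\beta-F|\,d\mu_\alpha\ge\kappa .$$
*In particular $\pi^X_\beta$ has no limit at $\xi$, whether uniformly, pointwise or in measure.*

## 3. Proof of Theorem A

The structure $\mathbb R_{\mathrm{an},\exp}$ is o-minimal and has analytic cell decomposition [DM]. We use three standard consequences; see [vdD].

- A bounded definable function of one variable has one-sided limits.
- A definable function is analytic off a definable set of smaller dimension.
- A nonempty definable set $Z$ satisfies $\dim(\overline Z\setminus Z)<\dim Z$.

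The idea of proving definability on sectors comes from the theory of period maps [BKT]. Here we reduce it to a linear problem.

### 3.1. Definability

Let $\rho\in\mathcal R_\alpha$ and $\rho'\in\mathcal R_\beta$. Both $E_\rho$ and $E_{\rho'}$ are $\beta$-stable of parabolic degree $0$. Hence
$$\rho'=\pi^X_\beta(\rho)\iff\text{there is a nonzero flag-preserving holomorphic map }E_\rho\to E_{\rho'}.\tag{4}$$

**Step 1: parameters.** Cover $Y\setminus\bigcup_q\{|z_q|<1\}$ by finitely many small coordinate discs $U_i$ with connected pairwise intersections. Choose $U_i'\Subset U_i$ that still cover it. Arrange that every $U_i$ meeting $\{|z_q|\le2\}$ has closure in $\{1/2<|z_q|<3\}$, and fix a branch of $\log z_q$ on it. Put $\Delta_q=\{|z_q|<2\}$.

A local system with adapted frames is specified by its weights $\omega$ and by finitely many constant special unitary matrices. These relate flat frames on the $U_i$ to one another and to the flat frames $z_q^{-\omega_{q,j}}e_{q,j}$. The cocycle conditions are polynomial in these matrices and in the diagonal matrices $e^{\pm2\pi i\omega_q}$. The holonomy of each generator of $\pi_1S^*$ is a fixed word in the same matrices. The weights are bounded. So these data form a definable set $\mathcal D$, with a definable surjection $\mathcal D\to\mathcal R$.

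Take two elements of $\mathcal D$, representing $\rho$ and $\rho'$. In flat frames, a map as in (4) is given on $U_i$ by a function $f_i$ with values in $\mathbb C^{n^2}$. These functions satisfy $(\bar\partial-\mu_s\partial)f_i=0$ and $f_i=K_{ii'}f_{i'}$, for constant unitary matrices $K_{ii'}$.

At a marked point $p$, the $(j',j)$ entry of the map has the form $z_p^\lambda F(z_p)$ with $F$ holomorphic on the disc. Here $\lambda=\beta_{p,j'}-\alpha_{p,j}$ if $j'\le j$, and $\lambda=\beta_{p,j'}-\alpha_{p,j}+1$ if $j'>j$. This is exactly the condition that the map extends and preserves the flag.

At a node, let $\lambda\in[0,1)$ be the fractional part of $a'_{c,j'}-a_{c,j}$, and write $t=t_c$. The $(j',j)$ entry is $z^\lambda$ times a Laurent series. Separating the nonnegative and negative powers writes it uniquely as
$$z^\lambda F^+(z)+w^{1-\lambda}F^-(w),$$
with $F^\pm$ holomorphic on discs. At the two ends of the neck this expression equals
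$$z^\lambda\big(F^+(z)+t^{1-\lambda}z^{-1}F^-(t/z)\big)\qquad\text{and}\qquad w^{1-\lambda}\big(F^-(w)+t^{\lambda}w^{-1}F^+(t/w)\big).$$
Only nonnegative powers of $t$ occur.

Thus in all cases the matching condition on $U_i\cap\Delta_q$ is $f_i=K_{iq}R_qF$, where $K_{iq}$ is a constant unitary matrix and
$$R_qF=z_q^{\Lambda_q}\big(F_q(z_q)+\Xi_q\,z_q^{-1}F_{\bar q}(t_c/z_q)\big).$$
Here $\Lambda_q$ is a real diagonal matrix with entries in $[-3,3]$. At a node, $\bar q$ is the other branch and $\Xi_q=t_c^{1-\Lambda_q}$, whose entries have modulus at most $1$. At a marked point the second term is absent.

**Step 2: an analytic family of operators.** Now regard $\zeta=(s,t,K,\Lambda,\Xi)$ as *independent* variables. Let them range over the compact semialgebraic set $\mathcal K$ given by the following conditions: $|s|\le s_0$; $|t_c|\le e^{-2\pi}$; the matrices $K$ are unitary; and the diagonal matrices $\Lambda_q$ and $\Xi_q$ satisfy the bounds above.

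Let $\mathcal H$ be the Hilbert space of tuples $h=(f_i,F_q)$ with $f_i\in H^1(U_i)$ and with $F_q\in H^1(\Delta_q)$ holomorphic. Define
$$T_\zeta h=\big((\bar\partial-\mu_s\partial)f_i,\quad f_i-K_{ii'}f_{i'},\quad f_i-K_{iq}R_qF\big),$$
with values in $\bigoplus L^2(U_i)\oplus\bigoplus H^1(U_i\cap U_{i'})\oplus\bigoplus H^1(U_i\cap\Delta_q)$. The point $t_c/z_q$ stays in a compact subset of $\Delta_{\bar q}$. So $T_\zeta$ is analytic in $\zeta$, in operator norm, on a neighbourhood of $\mathcal K$. For the parameters of Step 1, its kernel is the space of maps in (4).

We claim that for every $\zeta\in\mathcal K$,
$$\|h\|_{\mathcal H}\le C\big(\|T_\zeta h\|+\|h\|_{L^2}\big).\tag{5}$$
By the interior elliptic estimate, the right side controls $f_i$ in $H^1(U_i')$. By Cauchy's estimates, it controls $F_q$ in $C^1$ on $\{|z_q|\le3/2\}$, and hence it controls all terms containing $\Xi$. Each $U_i$ is covered by the sets $U'_{i'}$ and $\{|z_q|<3/2\}$, so the matching terms control $f_i$ on all of $U_i$. Each annulus $\{3/2\le|z_q|<2\}$ is covered by the $U_i'$, and $K_{iq}z_q^{\Lambda_q}$ is invertible. So the matching terms also control $F_q$ on that annulus. This proves (5).

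The inclusion $\mathcal H\to L^2$ is compact. Hence $T_\zeta$ has finite-dimensional kernel and closed range.

**Step 3: reduction to finite dimensions.** Fix $\zeta_0\in\mathcal K$. Write $\mathcal H=\mathcal H_0\oplus\mathcal H_1$ with $\mathcal H_0=\ker T_{\zeta_0}$, and let $Q$ be the orthogonal projection onto the range of $T_{\zeta_0}$. For $\zeta$ near $\zeta_0$, the operator $QT_\zeta|_{\mathcal H_1}$ is an isomorphism onto that range. Therefore $\ker T_\zeta$ is isomorphic to the kernel of
$$M_\zeta=T_\zeta\big(1-(QT_\zeta|_{\mathcal H_1})^{-1}QT_\zeta\big)\big|_{\mathcal H_0}.$$
This kernel is nonzero exactly when the real-analytic function $\det(M_\zeta^*M_\zeta)$ vanishes. Since $\mathcal K$ is compact, the set $\{\zeta\in\mathcal K:\ker T_\zeta\ne0\}$ is described by finitely many restricted analytic functions. So it is definable.

The map $\Sigma\times\mathcal D\times\mathcal D\to\mathcal K$ of Step 1 is also definable, because
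$$t_c^\lambda=e^{-2\pi\lambda\operatorname{Im}\tau_c}\,e^{2\pi i\lambda\operatorname{Re}\tau_c}$$
and $\lambda\operatorname{Re}\tau_c$ is bounded. By (4), the graph of $\pi$ is the image of a definable set under a definable map. So $\pi$ is definable.

### 3.2. Convergence

(1) Each coordinate of $u\mapsto\pi_\beta^{X_u}(\rho)$ is bounded and definable, so it has a limit.

(2) Let $\mathcal L_u$ be the closure of the leaf. It is compact and connected. The functions $\operatorname{dist}(\cdot,\mathcal L_u)$ on $\mathcal X$ converge pointwise, by definability. They are $1$-Lipschitz, so they converge uniformly. Hence $\mathcal L_u$ has a compact connected Hausdorff limit $\mathcal L_0$.

The set $Z=\{(u,\pi^{X_u}_\beta(\rho)):u>0,\ \beta\in\mathcal C\}$ has dimension $\dim\mathcal C+1$, and $\mathcal L_0$ is the fibre of $\overline Z$ over $u=0$. So $\mathcal L_0$ is definable, of dimension at most $\dim\mathcal C$. It contains the image of the definable injection $\beta\mapsto\pi^0_\beta(\rho)$, so equality holds.

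(3) Work in one of finitely many definable analytic charts $U\subset\mathbb R^d$ of $\mathcal R\times\mathcal C$. Let $F(u,y)$ be a coordinate of the map. It is analytic off a definable set of dimension at most $d$. The closure of that set meets $\{u=0\}$ in dimension less than $d$. Remove this intersection from $U$.

Let $G$ be a $y$-derivative of $F$ of order at most $k$. The cluster values of $G/\sqrt{1+G^2}$ at $(0,y)$ form an interval, because half-balls are connected. These intervals are fibres of the frontier of a graph of dimension $d+1$. So they are single points for $y$ outside a closed definable set of dimension less than $d$. After removing that set, $G$ extends continuously to $u=0$ with values in $[-\infty,\infty]$.

Now induct on the order of $G$, starting from the bounded function $F$. If $G=\partial_iG'$ with $G'$ locally bounded up to $u=0$, then the mean value theorem shows that $G(0,\cdot)$ is not infinite on any open set. After removing another closed set of dimension less than $d$, it is finite.

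So all derivatives up to order $k$ converge locally uniformly on the remaining set. The limit is definable, hence analytic off a set of smaller dimension. ∎

## 4. Potentials on the Jordan–Hölder factors

**Lemma 4.1.** *Let $\rho$ be regular and let $b\in P(\rho,\beta)\cap\mathfrak A^\Phi$. Then $\Gamma$ is connected. Suppose also that $b$ minimizes $\sum\ell_c|b_c-a_c|^2$ on $P(\rho,\beta)$. Then there are real numbers $x_W$ with*
$$\ell_c(b_{c,j}-a_{c,j})=x_{W(c^+,j)}-x_{W(c^-,j)}.\tag{6}$$
*Moreover, each $E_v$ has a Jordan–Hölder filtration $0=F_0\subset F_1\subset\cdots$ whose factors $W_i=F_i/F_{i-1}$ satisfy $x_{W_1}\le x_{W_2}\le\cdots$.*

*Proof.* Take a connected component of $\Gamma$. For any node $c$ on $Y_v$, the total rank of its vertices over $Y_v$ equals the number of its edges over $c$. The nodal curve is connected, so this rank is a constant $r$. Add the equations $\operatorname{pdeg}W=0$ over its vertices. The node weights cancel, leaving $\sum_p\sum_{j\in J_p}\beta_{p,j}\in\mathbb Z$ with $|J_p|=r$. Since $\beta\in\mathcal C$, we have $r=n$. So $\Gamma$ is connected.

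By the Lagrange multiplier rule for a polyhedron, there are finitely many subbundles $F$ with $\operatorname{pdeg}_{\beta,b}F=0$, numbers $\lambda_F\ge0$ and constants $\nu_c$ such that
$$\ell_c(b_{c,j}-a_{c,j})=\nu_c-\sum_{F\ni W(c^+,j)}\lambda_F+\sum_{F\ni W(c^-,j)}\lambda_F .$$
Here $F\ni W$ means that $W$ is a Jordan–Hölder factor of $F$. The constants $\nu_c$ come from the constraints $\sum_jb_{c,j}=0$.

For $W$ over $Y_v$, put $x_W=\sigma_v-\sum_{F\ni W}\lambda_F$. Choose $\sigma_v$ so that $\sum\operatorname{rk}(W)x_W=0$, the sum being over the factors of $E_v$. Then (6) holds up to an additive constant depending only on $c$. Summing over $j$ shows that this constant is $0$.

Each factor occurs in $E_v$ once. So sums and intersections of subobjects correspond to unions and intersections of sets of factors. For real $x$, consider the subobject
$$\sum_{\mathcal S}\ \bigcap_{F\in\mathcal S}F\ \subset E_v .$$
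Here $\mathcal S$ runs over the families of our subbundles of $E_v$ with $\sum_{F\in\mathcal S}\lambda_F\ge\sigma_v-x$, and the empty intersection is $E_v$. This subobject increases with $x$, and its factors are exactly those with $x_W\le x$. Refine the resulting filtration to a Jordan–Hölder filtration. ∎

Since $\Gamma$ is connected, (6) gives
$$\operatorname{osc}x:=\max x_W-\min x_W\le\sum_{c,j}\ell_c|b_{c,j}-a_{c,j}|.\tag{7}$$

## 5. Almost flat metrics determine the limit

The proof in [DW] uses a lower bound for a first eigenvalue, and this bound fails on $\mathcal R^\Phi$. Lemma 5.2 below needs no such bound. It allows the comparison isomorphisms to diverge and controls only their unitary parts.

We first need some linear algebra, in the spirit of complete collineations. Norms of linear maps are Hilbert–Schmidt norms.

**Lemma 5.1.** *Let $g_k\in GL_n(\mathbb C)$ have unitary polar factor $U_k$. Suppose $\Lambda^rg_k/|\Lambda^rg_k|\to\psi_r$ for $1\le r\le n$, and put $H_r=(\psi_r^*\psi_r)^{1/2}$. Then $U_k$ converges to the unique unitary $U$ with $\psi_r=(\Lambda^rU)H_r$ for all $r$.*

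*If $U$ is diagonal, there is a chain of index sets $I_1\subset\dots\subset I_n$ with $|I_r|=r$ such that each diagonal entry $(\psi_r)_{I_rI_r}$ is a positive multiple of $\prod_{j\in I_r}U_{jj}$.*

*Proof.* Every limit point of $U_k$ satisfies the equations. Let $v_1,\dots,v_n$ be a subsequential limit of orthonormal eigenbases of $g_k^*g_k$, ordered by decreasing eigenvalue. Then $v_1\wedge\dots\wedge v_r$ is an eigenvector of $H_r$ with positive eigenvalue. If $U$ and $U'$ both satisfy the equations, then $U^{-1}U'$ fixes each of these wedges. So it is unitary and unipotent, and hence the identity.

By Laplace expansion, descending from $r=n$, there is a chain such that the $I_r$-component of $v_1\wedge\dots\wedge v_r$ is nonzero for every $r$. Then $(H_r)_{I_rI_r}>0$, which gives the last assertion. ∎

**Lemma 5.2.** *Let $X_k$ be a pinching sequence. Let $V$ be a unitary local system on $Y^*$ with adapted frames of weights $\pm b_c$ at the nodes, where $b\in\mathfrak A^\Phi$. Let $\rho_\infty$ be the glued representation. Let $V_k$ be Hermitian holomorphic bundles on the punctured surfaces $X_k^*$, with Chern connections $A_k$. Assume:*

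*(a) $A_k$ is flat on the discs $\{0<|z_p|\le2\}$ and on the necks $\{|z|,|w|\le2\}$. On each neck it has adapted frames of weights $\pm b_{c,k}\to\pm b_c$, related as in (2).*

*(b) Over compact subsets of $Y^*$, the bundle $V_k$ is identified with $V$ so that the metrics, connections and frames converge smoothly.*

*(c) There are $\rho_k'\in\mathcal X$ and holomorphic isomorphisms $\phi_k:V_k\to E_{\rho'_k}$ over $X_k^*$. Each $\phi_k$ is bounded with bounded inverse, with bounds that may depend on $k$.*

*Then $\rho_k'\to\rho_\infty$.*

*Proof.* Pass to a subsequence along which $\rho'_k\to\rho'$, the node weights $a'_k$ converge to some $a'\in\overline{\mathfrak A}^\Phi$, and the adapted frames converge. It suffices to show $\rho'=\rho_\infty$.

**Step 1: the total Laplacian is small.** Fix $r$ and put $h_k=\log|\Lambda^r\phi_k|$. The section $\Lambda^r\phi_k$ is holomorphic and nowhere zero, so $\Delta h_k\ge-C|F_{A_k}|$. By (a) and (b), the curvature is supported in a fixed compact subset of $Y^*$ and tends to $0$ uniformly.

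Near a marked point, $\Lambda^r\phi_k$ is a bounded holomorphic section of a flat unitary bundle, and its norm is bounded below. Its Laurent expansion gives $|dh_k|=O(|z_p|^{\epsilon-1})$ for some $\epsilon>0$. So integration by parts produces no boundary terms. In particular $\int\Delta h_k=0$, and therefore
$$\varepsilon_k:=\int_{X_k}|\Delta h_k|\longrightarrow0 .$$

**Step 2: local limits are parallel.** By a *window* $\Omega$ we mean one of two things:

- a fixed compact connected subsurface of $Y^*$; or
- a cylinder $\{|\log|z|-\log r_k|\le1/2\}$ in a neck, with $|t_{c,k}|\le r_k\le1$, identified with a fixed cylinder by rescaling $z$.

The conformal structures and both connections converge on any window. On a cylinder we use the unit-length frames obtained from the adapted frames at $c^+$. In these frames the two connections are $d+ib_{c,k}\,d\theta$ and $d+ia'_{c,k}\,d\theta$.

Let $m_k$ be a median of $h_k$ on $\Omega$. We use the truncation argument for equations with measure data (compare [BG]). For $T>0$ put $v=\min((h_k-m_k)_+,T)$. Then
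$$\int_{X_k}|dv|^2=-\int_{X_k}v\,\Delta h_k\le\varepsilon_kT.$$
The function $v$ vanishes on at least half of $\Omega$, so $\|v\|_{L^4(\Omega)}\le C\|dv\|_{L^2(\Omega)}$. Treating $m_k-h_k$ in the same way, we obtain
$$\operatorname{area}\{y\in\Omega:|h_k(y)-m_k|\ge T\}\le C\varepsilon_k^2/T^2 .$$
Hence $h_k-m_k\to0$ in $L^{3/2}(\Omega)$. Since $\Delta h_k\ge-o(1)$, the local maximum principle bounds $h_k-m_k$ above on compact subsets of the interior.

By elliptic regularity, a subsequence of $e^{-m_k}\Lambda^r\phi_k$ converges smoothly in the interior to a holomorphic section $\psi_r$ with $|\psi_r|\equiv1$. The limiting bundle is flat, so $0=\Delta|\psi_r|^2=2|\nabla\psi_r|^2$. Thus $\psi_r$ is parallel.

Do this for every $r$. By Lemma 5.1, the unitary polar factors $U_k$ of $\phi_k$ converge locally uniformly along a subsequence to an isometry $U$. The equations that characterize $U$ are preserved by parallel transport. So $U$ is parallel.

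On a cylinder, $U$ conjugates the two holonomies. Hence $a'_c=b_c$. Because $b_c\in\mathfrak A$, the matrix of $U$ there is constant and diagonal. The diagonal entries of each $\psi_r$ are also constant there.

**Step 3: $U_k$ is almost constant along a neck.** Fix a neck $N_k=\{|z|,|w|\le1\}$. For an index set $I$, consider the principal $I$-minor of $\phi_k$ in the adapted frames at $c^+$. It is a holomorphic function of $z$. Let $\gamma_{I,k}$ be its constant Laurent coefficient. In the unit frames, the mean of the same minor over *any* circle $|z|=\text{const}$ is a positive multiple of $\gamma_{I,k}$.

Each chain $I_1\subset\dots\subset I_n$ with all $\gamma_{I_r,k}\ne0$ determines a diagonal unitary matrix $D$, by
$$\prod_{j\in I_r}D_{jj}=\gamma_{I_r,k}/|\gamma_{I_r,k}|\qquad(1\le r\le n).$$
Let $\mathcal U_k$ be the set of these matrices. It has at most $n!$ elements.

Take any points $y_k\in N_k$, and apply Step 2 to the cylinders centred on them. The last part of Lemma 5.1 shows that $\operatorname{dist}(U_k(y_k),\mathcal U_k)\to0$ along a subsequence. This applies to every subsequence and every choice of points, so
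$$\sup_{y\in N_k}\operatorname{dist}(U_k(y),\mathcal U_k)\to0 .$$
Thus the connected set $U_k(N_k)$ is covered by $n!$ balls whose radii tend to $0$. Its diameter therefore tends to $0$.

**Step 4: gluing.** Apply Step 2 to a large window in each component of $Y^*$. This gives a parallel isometry $U$ from $V$ to the restriction of $\rho'$.

On a neck, the matrix of $U_k$ in the unit frames at $c^-$ is obtained from its matrix in the unit frames at $c^+$ by
$$U_k\longmapsto e^{2\pi i(\operatorname{Re}\tau_{c,k})a'_{c,k}}\;U_k\;e^{-2\pi i(\operatorname{Re}\tau_{c,k})b_{c,k}}.$$
Here $\operatorname{Re}\tau_{c,k}$ is bounded, $a'_{c,k}-b_{c,k}\to0$, and $U_k$ is asymptotically diagonal. By Step 3, $U$ therefore has the same diagonal matrix at $c^+$ and at $c^-$. So it descends to an isomorphism of the glued local systems, and $\rho'=\rho_\infty$. ∎

## 6. Proof of Theorem B

We construct almost flat metrics on the bundles $E_{\rho_k}$ and apply Lemma 5.2.

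In case (i), put $b=a$ and $x=0$, and take any Jordan–Hölder filtrations. Terms containing $L_k$ are then absent. In case (ii), put $\rho_k=\rho$, and take $x$ and the filtrations from Lemma 4.1.

It suffices to prove convergence along a subsequence of any given subsequence. So we may represent $\rho_k$ by connections $\nabla_k$ on the fixed smooth bundle $E$ with three properties: the adapted frames $e_{q,j}$ do not depend on $k$; the node weights $a_k$ converge to $a$; and $\nabla_k\to\nabla$ smoothly on compact subsets of $Y^*$.

**Step 1: split the filtration.** At a special point $q$, for each $j$, let $F_i$ be the first term of the filtration with $j\in J_q(F_i)$. Choose a vector of the form $e_j+(\text{terms of larger weight})$ in its fibre. These vectors split the filtration at $q$. Extend this splitting holomorphically over the coordinate disc, and then smoothly over $Y$.

We obtain a smooth isomorphism $G:E\to V$ that induces the identity on the factors. On the coordinate discs it is holomorphic and preserves the flags. Put
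$$B=G\nabla G^{-1}-\nabla^V.$$
Then $B^{0,1}$ has components only in $\operatorname{Hom}(W_i,W_{i'})$ with $i'<i$.

On the disc at $c^\pm$, write $G=\gamma^\pm u^\pm$. Here $\gamma^\pm e_j^\pm=\gamma_j^\pm f_j^\pm$ with constants $\gamma_j^\pm$, and $u^\pm$ is a holomorphic automorphism of $E$ that is unipotent and flag-preserving at the centre. By the choice of frames in §2.4, $\gamma^\pm_j>0$. In the metric of $\rho_k$,
$$|u^+-1|\le C|z|^{\delta(a_{c,k})},\qquad |u^--1|\le C|w|^{\delta(a_{c,k})}.\tag{8}$$
Indeed, the $(j',j)$ entry of $u^+-1$ is weighted by $|z|^{a_{c,k,j'}-a_{c,k,j}}$, and it vanishes at $0$ when $j'\ge j$. The same argument, with the order reversed, applies to $u^-$.

**Step 2: rescale and glue.** Let $R_k\to\infty$ with $R_k=o(\min_cL_{c,k})$. Put
$$y_{W_i}=L_kx_{W_i}+iR_k,$$
where $i$ is the position of $W_i$ in its filtration. Let $D_k$ be the parallel automorphism of $V$ that multiplies each $W$ by $e^{y_W}$. Define $b_k$ by
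$$L_{c,k}\,(b_{c,k,j}-a_{c,k,j})=y_{W(c^+,j)}-y_{W(c^-,j)}+\log(\gamma_j^+/\gamma_j^-).$$
By (6), $b_k\to b$.

Glue $V$ across each neck by requiring $D_k\gamma^+=D_k\gamma^-$ as maps from $E_{\rho_k}$. Call the resulting bundle $V_k$. By (2) and the definition of $b_k$, this gluing is
$$f_j^+=t_{c,k}^{\,b_{c,k,j}}\;e^{2\pi i(\operatorname{Re}\tau_{c,k})(a_{c,k,j}-b_{c,k,j})}\,f_j^- .$$
The extra phase tends to $1$. In case (i) this is because $a_k-b_k\to0$, and in case (ii) because $\operatorname{Re}\tau_{c,k}\to0$. Absorb this phase into $f_j^-$.

Let $\chi$ be a cutoff function that equals $1$ on $\{|z_q|\le2\}$ and is supported in $\{|z_q|<3\}$. Define $G_k=D_kG\Theta_k$, where $\Theta_k=1$ away from the node discs and
$$\Theta_k=\begin{cases}1+\chi(z)\,(u^--1)&\text{on } |t_{c,k}|^{1/2}\le|z|<3,\\[2pt] 1+\chi(w)\,\big((u^-)^{-1}u^+u^--1\big)&\text{on } |t_{c,k}|^{1/2}\le|w|<3.\end{cases}$$
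On $\{|z|,|w|\le2\}$, both formulas give the holomorphic isomorphism $G_k=D_k\gamma^+u^+u^-$. By (8) and Cauchy's estimates, on compact subsets of $Y^*$ we have
$$\Theta_k-1=O\big(\max_c e^{-\delta(a_{c,k})L_{c,k}}\big)$$
with all derivatives. So for large $k$, the map $G_k:E_{\rho_k}\to V_k$ is a smooth isomorphism. Use it to transport the holomorphic structure to $V_k$.

**Step 3: the error tends to zero.** The transported $\bar\partial$-operator is the $(0,1)$-part, for the complex structure $s_k$, of
$$\nabla^V+D_k(B+B_k)D_k^{-1},\qquad B_k=G(\Theta_k\nabla_k\Theta_k^{-1}-\nabla)G^{-1}.$$
Let $\eta_k$ be the $(0,1)$-part of the second term. It vanishes on the necks $\{|z|,|w|\le2\}$ and near the marked points, so it is supported in a fixed compact subset of $Y^*$.

The form $B^{0,1}$ is strictly triangular and $x_{W_i}$ is nondecreasing in $i$. So $D_kB^{0,1}D_k^{-1}=O(e^{-R_k})$. Therefore, in each $C^l$ norm,
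$$\|\eta_k\|\le Ce^{-R_k}+Ce^{L_k\operatorname{osc}x+nR_k}\Big(|s_k|+\|\nabla_k-\nabla\|+\max_ce^{-\delta(a_{c,k})L_{c,k}}\Big).\tag{9}$$

In case (i), $x=0$ and the bracket tends to $0$. So $\eta_k\to0$ smoothly if $R_k$ grows slowly enough.

In case (ii), the first two terms in the bracket vanish. By (3) and (7), $\operatorname{osc}x<\min_c\ell_c\delta(a_c)$. So again $\eta_k\to0$ smoothly.

**Step 4: the metric.** Let $\omega_k=(\beta_k,\pm b_k)$ and $\omega=(\beta,\pm b)$ be the weights at the special points. Change the metric of $V$ by multiplying $|f_{q,j}|$ by
$$|z_q|^{\chi\cdot(\omega_{k,q,j}-\omega_{q,j})}.$$
This is compatible with the gluing, so it gives a metric on $V_k$. Since $\eta_k\to0$ and $\omega_k\to\omega$, its Chern connection satisfies (a) and (b) of Lemma 5.2, with $\rho_\infty=\Pi(\rho,\beta,b)$.

As a flagged holomorphic bundle, $V_k$ is isomorphic to $E_{\rho_k}$. It is therefore isomorphic to $E_{\rho'_k}$, where $\rho'_k=\pi^{X_k}_{\beta_k}(\rho_k)$. The metrics on $V_k$ and $E_{\rho_k'}$ have the same weights $\beta_k$, so this isomorphism and its inverse are bounded. Thus (c) holds. Lemma 5.2 now proves (i) and (ii).

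**Step 5: proof of (iii).** The graph $\Gamma_\rho$ is connected by Lemma 4.1, and the injected currents sum to $0$. So $I$ exists and depends linearly on $\beta-\alpha$.

Let $x$ be its potential. The numbers $\sum_jI_{c,j}$ form a flow without sources on the dual graph of the nodal curve. This flow satisfies Ohm's law for the potential $v\mapsto\sum_{W\text{ over }Y_v}\operatorname{rk}(W)x_W$. Such a flow is zero. Hence $I\in\mathfrak t^\Phi$.

The bundle $E$ is the direct sum of its flat irreducible summands $W$. For $(\beta,b)$ near $(\alpha,a)$, the nonzero proper subbundles of each $W$ still have negative parabolic degree. So, locally, $b\in P(\rho,\beta)$ exactly when $\operatorname{pdeg}_{\beta,b}W=0$ for all $W$. By (1), this is Kirchhoff's current law for $b-a$.

Among all flows with given sources, the electrical current minimizes $\sum\ell_cI_{c,j}^2$. So $b=a+I$ is a local minimizer on $P(\rho,\beta)$, and by convexity it is the global one. Condition (3) holds when $\beta$ is close to $\alpha$.

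Now run the proof of (ii), taking $G$ to be the flat direct sum decomposition. Then $B$ is block diagonal and commutes with $D_k$. So the term $|s_k|$ enters (9) without the exponential factor, and $\eta_k\to0$ for any sequence $s_k\to0$. ∎

## 7. Path dependence and the Thurston boundary

From now on $(n,m)=(2,1)$ and $g\ge2$. We write a weight $(a,-a)$ simply as $a$.

Let $\Phi=\{c_1,c_2\}$ consist of two nonseparating curves that, together with the puncture, bound a pair of pants. Then $Y=Y_0\sqcup Y_1$, where $Y_0$ is a sphere with three special points and $Y_1$ has genus $g-1$. Define $\theta(\rho)\in[0,1/2]$ by $\operatorname{tr}\rho(c_1)=2\cos2\pi\theta(\rho)$. Let $X(L_1,L_2)$ be the plumbed surface with $s=0$ and $\operatorname{Re}\tau=0$.

**Proposition 7.1.** *Let $\alpha\ne\beta$ lie in $(0,1/2)$. There is a nonempty open set $U\subset\mathcal R_\alpha\setminus\mathcal R^\Phi$ such that, for $\rho\in U$ and $1/3\le\lambda\le2/3$,*
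$$\lim_{L\to\infty}\theta\Big(\pi_\beta^{X(\lambda L,(1-\lambda)L)}(\rho)\Big)=\theta(\rho)+(1-\lambda)\,d(\rho),\qquad\text{with } d(\rho)\ne0 .$$
*In particular, there is no limit along a pinching path on which $\lambda$ oscillates between $1/3$ and $2/3$.*

*Proof.* Put
$$Q_\alpha=\{(a_1,a_2):\ |a_1-a_2|\le\alpha\le a_1+a_2\le1-\alpha\}.$$
Suppose the node weights $a$ of $\rho$ lie in the interior of $Q_\alpha$. By (1), a line subbundle of $E|_{Y_0}$ of positive degree would destabilize it. So would a line subbundle of degree $0$ containing two flag lines. Hence $E|_{Y_0}=\mathcal O^2$, with three distinct flag lines.

For weights $(\beta,b)$, the constant subbundles through the flag lines impose $|b_1-b_2|\le\beta\le b_1+b_2$. All other subbundles have negative parabolic degree when $b_1+b_2<1-\beta$. In particular this flagged bundle is stable for the weights $(\alpha,a)$. Every element of $SU(2)$ is a commutator, so any two boundary classes occur on $Y_1$. Hence every $a$ in the interior of $Q_\alpha$ occurs for some $\rho\in\mathcal R_\alpha$.

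Choose a point $a^0$ in the interior of $Q_\alpha$ as follows.

- If $\beta>\alpha$, take $a^0_1+a^0_2=\beta$ and $0<a^0_1-a^0_2<\alpha$.
- If $\beta<\alpha$, take $a^0_1-a^0_2=\beta$ and $a_1^0+a_2^0=1/2$.

On a small ball about $a^0$, no number $\pm b_1\pm b_2$ is an integer. So if $a$ lies in this ball, then $E|_{Y_1}$ is stable for every $b$ in the ball, and $\rho\notin\mathcal R^\Phi$. Near $a^0$, the polyhedron $P(\rho,\beta)$ is then the half-plane $b_1+b_2\ge\beta$ in the first case, and the half-plane $b_1-b_2\le\beta$ in the second.

Let $U$ consist of the $\rho$ whose node weights lie outside this half-plane and very close to $a^0$. For $\ell=(\lambda,1-\lambda)$, the nearest point has $b_1=a_1+(1-\lambda)d$. Here $d=\beta-a_1-a_2$ in the first case and $d=\beta-a_1+a_2$ in the second. Condition (3) holds because $d$ is small. Now apply Theorem B(ii). ∎

### Proof of Theorem C

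We use the following facts from Goldman [Go], whose method of comparing Dehn twists with circle actions we follow.

- The mapping class group preserves $\mu_\alpha$.
- On $\{0<\theta<1/2\}$, a constant multiple of $\theta$ is the Hamiltonian of an action $\mathrm{tw}$ of $\mathbb R/\mathbb Z$.
- The Dehn twist $T$ about $c_1$ acts by $T\rho=\mathrm{tw}_{\theta(\rho)}\rho$.
- The map $\mathrm{tw}_{1/2}$ multiplies $\rho$ by the nontrivial character $\pi_1S^*\to\{\pm1\}$ dual to $c_1$.

We also use two facts about the Thurston compactification [FLP]. For every $X$, the sequence $T^kX$ converges to $[c_1]$. The mapping class group orbit of $[c_1]$ is dense in the boundary.

Define
$$\Delta(\rho)=\min_{\chi}|\chi\rho-\rho|,$$
where $\chi$ runs over the finitely many nontrivial characters $\pi_1S^*\to\{\pm1\}$. If $\Delta(\rho)=0$, then $\rho$ is conjugate into the normalizer of a maximal torus. Such classes form a set of dimension at most $2g$, which is less than $6g-4=\dim\mathcal R_\alpha$. So $\Delta>0$ almost everywhere, on both $\mathcal R_\alpha$ and $\mathcal R_\beta$. It follows that the fixed points of $\mathrm{tw}$ form a null set. Hence $d\theta\ne0$ almost everywhere on $U$, and $\theta(\rho)$ is irrational for almost every $\rho\in U$.

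**Step 1: independent rotation numbers.** Fix $\rho\in U$ with $\theta(\rho)$ irrational. By Theorem A, the function
$$f(L_1,L_2)=\theta\big(\pi_\beta^{X(L_1,L_2)}(\rho)\big)$$
is definable. Take a cell decomposition on whose cells $f$ is analytic.

Suppose $df=0$ on every open cell. Then $f$ takes finitely many values off a definable set of dimension at most $1$. That set meets all but finitely many rays from the origin in finite sets. So the limits of $f$ along the remaining rays take finitely many values, contradicting Proposition 7.1.

Hence $f$ is a submersion on some open set. So $f\notin\mathbb Q+\mathbb Q\,\theta(\rho)$ on a set of positive measure. By Fubini's theorem there is a surface $X_0$ such that, writing $\pi=\pi^{X_0}_\beta$, the set
$$\mathcal G=\{\rho\in\mathcal R_\alpha:\ 1,\ \theta(\rho),\ \theta(\pi\rho)\text{ are linearly independent over }\mathbb Q\}$$
has positive measure.

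The map $\pi:\mathcal R_\alpha\to\mathcal R_\beta$ is a definable bijection. So it is a diffeomorphism between open sets of full measure, and the measure $\nu=\pi_*(\mu_\alpha|_{\mathcal G})$ is absolutely continuous with respect to $\mu_\beta$. Choose $\epsilon>0$ so small that, for all measurable sets $A$,
$$\mu_\beta(A)\le\mu_\beta\{\Delta<\epsilon\}\quad\Longrightarrow\quad\nu(A)\le\tfrac12\mu_\alpha(\mathcal G).\tag{10}$$
Put $\kappa=\epsilon\,\mu_\alpha(\mathcal G)/4$.

**Step 2: average over Dehn twists.** Let $\varphi$ be any mapping class, and put $X_k=\varphi T^kX_0$. By naturality, $\pi^{X_k}_\beta(\varphi T^k\rho)=\varphi T^k\pi\rho$. Let $F:\mathcal R_\alpha\to\mathbb R^N$ be continuous. By invariance of $\mu_\alpha$,
$$\|\pi_\beta^{X_k}-F\|_{L^1}\ge\int_{\mathcal G}\big|\varphi\,\mathrm{tw}_{k\theta(\pi\rho)}\pi\rho-F(\varphi\,\mathrm{tw}_{k\theta(\rho)}\rho)\big|\,d\mu_\alpha(\rho).$$
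Average over $k$. Weyl's equidistribution theorem on the $2$-torus and dominated convergence give
$$\limsup_k\|\pi_\beta^{X_k}-F\|_{L^1}\ge\int_{\mathcal G}\int_0^1\!\!\int_0^1\big|\varphi\,\mathrm{tw}_v\pi\rho-F(\varphi\,\mathrm{tw}_u\rho)\big|\,du\,dv\,d\mu_\alpha(\rho).$$

The points $\varphi\,\mathrm{tw}_v\pi\rho$ and $\varphi\,\mathrm{tw}_{v+1/2}\pi\rho$ differ by a nontrivial sign character. By the triangle inequality, the right side is therefore at least
$$\frac12\int_0^1\int\Delta(\varphi\,\mathrm{tw}_v\,y)\,d\nu(y)\,dv .$$
The map $\varphi\,\mathrm{tw}_v$ preserves $\mu_\beta$. So by (10) this quantity is at least $\kappa$.

Continuous maps are dense in $L^1$. Hence $\limsup_k\|\pi_\beta^{X_k}-F\|_{L^1}\ge\kappa$ for every measurable $F:\mathcal R_\alpha\to\mathcal R_\beta$ and every $\varphi$.

Finally, $X_k\to\varphi[c_1]$, and these points are dense in the Thurston boundary. So every neighbourhood of $\xi$ contains the tail of one such sequence. ∎
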